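\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace*{0.5em}}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\newcommand{\A}{\mathcal A}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\widehat C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}

\title{Family index for Fredholm extensions\\ with discontinuous Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
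\maketitle

\begin{abstract}
\noindent
Prokhorova computed the $K^0$ index, and in the self-adjoint case the $K^1$ index, of a family of abstract boundary value problems from its boundary conditions and Cauchy data. She assumed that the kernel of the minimal operator and the cokernel of the maximal operator have locally constant dimensions. We remove this assumption. Our formula holds for every graph continuous family over every base, and also for regular operators on Hilbert $C^*$-modules. It uses an auxiliary space, which can be taken finite-dimensional if the base is compact. We then determine when there is a formula with no auxiliary space and no correction term. For infinite deficiency there always is one. For deficiency $m$ there is one over bases of dimension at most $2m+1$, or $2m$ in the self-adjoint case, and these bounds are sharp.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

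\sub{Extension pairs.}
Let $A\subset A'$ be closed densely defined operators on a separable infinite-dimensional complex Hilbert space $H$. Domains always carry the graph norm. In the terminology of Prokhorova \cite{P}, $\A=(A,A')$ is a \emph{Fredholm extension pair} if both operators have closed range and $\ker A$, $\coker A'$ are finite-dimensional. The standard example is formed by the minimal and maximal operators of an elliptic differential expression on a compact manifold with boundary. The space of boundary values, the trace map, and the Cauchy data space are
\[ \VV=\dom A'/\dom A,\qquad \gamma\colon\dom A'\to\VV,\qquad C=\gamma(\ker A'). \]
A \emph{boundary condition} is a closed subspace $L\subset\VV$. The \emph{realization} $\A_L$ is the restriction of $A'$ to $\gamma^{-1}(L)$, and $L$ is called Fredholm if $\A_L$ is.

We treat two cases in parallel. The one just described is the \emph{ordinary case}. In the \emph{self-adjoint case}, $A$ is symmetric, $A'=A^*$, and Green's form makes $\VV$ symplectic. Only Lagrangian subspaces then count as boundary conditions; they give the self-adjoint extensions of $A$.

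\sub{The known formula.}
Let $A$, $A'$, and a Fredholm boundary condition $L$ depend on a point $x$ of a topological space $X$, so that the orthogonal projections onto the two graphs and onto $L$ are norm continuous. The main theorems of \cite{P} state that
\begin{equation}\label{eq:known}
\begin{aligned}
 \ind\A_L&=\ind(L,C)+[\ker A]-[\coker A']\in K^0(X) &&\text{in the ordinary case},\\
 \ind\A_L&=\ind(L,C)\in K^1(X) &&\text{in the self-adjoint case},
\end{aligned}
\end{equation}
\emph{provided that $\dim\ker A_x$ and $\dim\coker A'_x$ are locally constant}. Without this hypothesis the left-hand sides still make sense. But $C_x$ may jump, and none of the terms on the right need be defined. Our purpose is to compute the index with no such hypothesis.

\sub{Families and modules.}
Our method makes no use of kernels and cokernels, so it works in two settings at once. We fix a common vocabulary for them.
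\begin{itemize}
\item[(F)] \emph{Families} over an arbitrary topological space $X$. A \emph{space} is a family of closed subspaces of a fixed separable Hilbert space with norm continuous projections, and a \emph{subspace} is a subfamily of the same kind. A \emph{morphism} is a norm continuous family of bounded operators; it is \emph{compact} if its members are. A \emph{regular operator} is a graph continuous family of closed densely defined operators on $H$.
\item[(M)] \emph{Modules} over a $\sigma$-unital complex $C^*$-algebra $B$. A \emph{space}, in particular $H$, is a countably generated Hilbert $B$-module. A \emph{subspace} is an orthogonally complemented submodule, and a \emph{morphism} is an adjointable operator. Compact and regular operators are as in \cite{La}.
\end{itemize}
In both settings, a Fredholm extension pair consists of regular operators $A\subset A'$ such that $A\colon\dom A\to H$ is left invertible and $A'\colon\dom A'\to H$ is right invertible modulo compact morphisms. A boundary condition is a subspace of $\VV$. Indices lie in $K^j(X)$ or $K_j(B)$, where $j=0$ in the ordinary case and $j=1$ in the self-adjoint case.

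The setting of \cite{P} is (F). Setting (M) with $B=C(X)$, $X$ compact, allows the graphs and the boundary conditions to be only strongly continuous, with Fredholmness understood in the module sense.

\sub{Borderings.}
A \emph{bordering} of $\A$ is a pair of compact morphisms $S\colon H\to E$ and $T\colon E'\to H$ such that
\begin{align*}
 \dom A\to H\oplus E,\quad &u\mapsto(Au,Su), &&\text{is left invertible},\\
 \dom A'\oplus E'\to H,\quad &(u,w)\mapsto A'u+Tw, &&\text{is right invertible}.
\end{align*}
In (F) this means that $\ker A_x\cap\ker S_x=0$ and $\ran A'_x+\ran T_x=H$ for all $x$. In the self-adjoint case we require $E'=E$ and $T=S^*$, and give $E\oplus E$ its standard symplectic structure. The \emph{bordered Cauchy data space} is
\[ \Ch=\{(\gamma u,\,Su,\,w)\mid u\in\dom A',\ w\in E',\ A'u+Tw=0\}\subset\VV\oplus E\oplus E'. \]

\begin{Thm}\label{A}
In either setting, every Fredholm extension pair has a bordering. If $X$ is compact, resp.\ $B$ is unital, one can take $E=E'=\C^k$, resp.\ $B^k$, with $k$ finite.

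For every bordering, $\Ch$ is a subspace, Lagrangian in the self-adjoint case. A boundary condition $L$ is Fredholm if and only if $(L\oplus E\oplus 0,\Ch)$ is a Fredholm pair, and then
\[ \ind\A_L=\ind(L\oplus E\oplus 0,\,\Ch). \]
\end{Thm}

In particular, $\Ch_x$ is continuous even where $C_x$ jumps. There is a canonical bordering, given by \eqref{eq:canon}. Under the hypothesis of \cite{P} one can also take $E=\ker A$ and $E'=(\ran A')^\perp$, and Theorem \ref{A} then becomes \eqref{eq:known}. See Section \ref{sec:A}.

\sub{Approximate Cauchy data.}
Next we eliminate the auxiliary spaces. Write $P_N$ for the orthogonal projection onto $N$. A subspace $N\subset\VV$, Lagrangian in the self-adjoint case, is an \emph{approximate Cauchy data space} if $P_{N\oplus0\oplus E'}-P_{\Ch}$ is compact. This condition does not depend on the bordering. In (F) it says that $P_{N_x}-P_{C_x}$ is compact for every $x$. See Proposition \ref{prop:p}.

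\begin{Thm}\label{B}
In either setting, a Fredholm extension pair has an approximate Cauchy data space if and only if it has a Fredholm boundary condition. If $N$ is such a space, then $L$ is Fredholm if and only if $(L,N)$ is a Fredholm pair, and in this case
\begin{equation}\label{eq:B}
 \ind\A_L=\ind(L,N)+\ind\A_{N^\perp}.
\end{equation}
The values taken by the correction term $\ind\A_{N^\perp}$, as $N$ varies, are exactly the indices of the Fredholm realizations. In particular, it can be made zero if and only if some realization has index zero.
\end{Thm}

If $C_x$ happens to be continuous, one may take $N=C$. The operator $\A_{C^\perp}$ has kernel $\ker A$ and cokernel $\coker A'$, so its index gives a meaning to $[\ker A]-[\coker A']$ even when these are not bundles.

\sub{Removing the correction term.}
In (F), define the \emph{deficiency}
\[ m_x=\min(\ind A'_x,\,-\ind A_x)\in\Z\cup\{\infty\}. \]
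In the self-adjoint case it is the common value of the two deficiency indices. It is infinite, for example, for the Laplace and Cauchy--Riemann operators on a disc. In (M), we say that the deficiency is infinite if there are adjointable isometries $v,v'\colon\ell^2(B)\to H$ such that $v^*A$ and $v'^*A'^*$ are compact on $\dom A$ and $\dom A'^*$. For a single pair in a Hilbert space the two definitions agree.

Below, paracompact spaces are Hausdorff and $\dim$ is the covering dimension.

\begin{Thm}\label{Cthm}
Let $\A$ be a Fredholm extension pair satisfying one of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the deficiency is infinite, in either setting;
\item the setting is \textup{(F)}, $X$ is paracompact, and for all $x$ one has $\dim X\le 2m_x+1$ in the ordinary case, or $\dim X\le 2m_x$ in the self-adjoint case.
\end{enumerate}
Then Fredholm boundary conditions exist, and there is an approximate Cauchy data space $N$ such that
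\[ \ind\A_L=\ind(L,N)\quad\text{for every Fredholm boundary condition }L. \]
For families over a paracompact base, one can arrange that $N_x=C_x$ outside a prescribed neighborhood of the set $\Sigma$ where $\ker A_x\ne0$ or $\coker A'_x\neq0$. For families of infinite deficiency, $L\mapsto\ind\A_L$ is a bijection from the homotopy classes of Fredholm boundary conditions onto $K^j(X)$.
\end{Thm}

The dimension bounds cannot be improved.

\begin{Thm}\label{D}
Let $m\ge0$ be an integer.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $X=S^{2m+2}$ in the ordinary case and $X=S^{2m+1}$ in the self-adjoint case. There is a family of deficiency $m$ with a Fredholm boundary condition $L$ such that $\VV$, $C$, $L$ are constant and $\ind\A_L\neq\ind(L,N)$ for every continuous family $N\subset\VV$ \textup(Lagrangian in the self-adjoint case\textup).
\item If $m\geq2$, there is a graph continuous family of symmetric Fredholm operators of deficiency $m$ over $S^{2m+1}$ which has no graph continuous family of self-adjoint extensions.
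\end{enumerate}
\end{Thm}

\sub{Earlier work.}
Apart from \cite{P}, the closest results are those of Nicolaescu \cite{N} on families of Dirac operators and of Ivanov \cite{I} on self-adjoint families with an invertible reference extension. For paths, the corresponding statement is the equality of the spectral flow and the Maslov index \cite{BF,BZ}. In these works $\ker A$ is zero or has constant dimension. The continuity theorem for Calder\'on projections in \cite{BDZZ} also assumes constant dimensions. Recently Hu, Portaluri, and Wu \cite{HPW} considered paths of finite deficiency with varying $\ker A$. Their abstract formula still requires injectivity, which they obtain for Sturm--Liouville operators by cutting the interval and so enlarging $\VV$. Boundary problems for first order operators over $C^*$-algebras are studied in \cite{An,T}.

Formula \eqref{eq:B} is of Agranovich--Dynin type. Related formulas appear in \cite{MP,I}, and it is observed in \cite{BCLS} that comparing two extensions does not require unique continuation. Approximate Cauchy data spaces are abstract relatives of spectral sections \cite{MP} and of approximate Calder\'on projections \cite{BGS}.

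\sub{The method.}
From \cite{P} we take the idea of replacing operators by graphs and moving the subspace $H\oplus0$. A bordering, which is a form of Grushin problem \cite{SZ}, lets us move it into a transversal position inside a larger space. In that position the index is computed by the rotation homotopy familiar from $K$-theory. We do not use \eqref{eq:known}. Theorem \ref{Cthm} requires in addition a general position argument.

\section{Subspaces and Fredholm pairs}\label{sec:pairs}

Sections \ref{sec:pairs}--\ref{sec:B} apply to both settings.

\sub{Morphisms.}
We write $a\equiv b$ if $a-b$ is compact. A morphism is \emph{left Fredholm}, \emph{right Fredholm}, or \emph{Fredholm} if it has a left, right, or two-sided inverse modulo compact morphisms. A morphism $a$ is left invertible, resp.\ left Fredholm, if and only if $a^*a$ is invertible, resp.\ Fredholm.

In (F) these properties can be tested pointwise. For invertibility this is clear. If every $b_x=a_x^*a_x$ is Fredholm, then $\delta(x)=\min(\{1\}\cup\sigma_{\ess}(b_x))$ is positive and continuous, and $\max(b,\delta)^{-1}$ is a continuous inverse of $b$ modulo compact morphisms.

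The range of a left invertible $a$ and the kernel of a right invertible $\pi$ are subspaces, with
\begin{equation}\label{eq:proj}
 P_{\ran a}=a(a^*a)^{-1}a^*,\qquad P_{\ker\pi}=1-\pi^*(\pi\pi^*)^{-1}\pi.
\end{equation}

\sub{Fredholm pairs.}
A pair $(L,M)$ of subspaces of a space $\Lambda$ is \emph{Fredholm} if $P_L-P_M$ is Fredholm, and \emph{transversal} if $P_L-P_M$ is invertible. The first property survives compact changes of the projections. By the next lemma, these are the usual notions in a Hilbert space.

\begin{lem}\label{lem:pair}
Let $M$ be the kernel of a right invertible morphism $\pi\colon\Lambda\to Y$. Then $(L,M)$ is Fredholm, resp.\ transversal, if and only if $\pi|_L$ is Fredholm, resp.\ invertible.
\end{lem}

\begin{proof}
Write the identity of $\Lambda$ as a unitary matrix $(u_{ik})\colon L\oplus L^\perp\to M^\perp\oplus M$. In these decompositions $P_L-P_M=u_{11}\oplus(-u_{22})$. Moreover, $\pi|_L$ is the composition of $u_{11}$ with the invertible morphism $\pi|_{M^\perp}$. If $u_{11}$ is invertible, then so is its Schur complement, whose inverse is $u_{22}^*$. Hence $u_{22}$ is invertible too. The same argument works modulo compact morphisms.
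\end{proof}

\sub{Lagrangian subspaces.}
A symplectic space is a space $\Lambda$ with a skew-adjoint unitary $J$. The standard structure on $E\oplus E$ is $J(u,f)=(f,-u)$. A subspace $L$ is Lagrangian if $JL=L^\perp$. Equivalently, it is the graph of a unitary $u_L\colon\Lambda^+\to\Lambda^-$, where $\Lambda^\pm=\ker(J\mp i)$. If $L$ is Lagrangian, then the graph of a morphism $\mu\colon L\to L^\perp$ is Lagrangian if and only if $J\mu$ is self-adjoint.

\sub{Graphs.}
We identify $\dom A\subset\dom A'$ with the graphs $\Gamma\subset\Gamma'\subset H\oplus H$. Then $\VV=\Gamma'\ominus\Gamma$, the map $\gamma$ is the orthogonal projection, and the graph of $\A_L$ is $\Gamma\oplus L$. Each operator becomes the restriction to its graph of the morphism $(u,f)\mapsto f$. In the self-adjoint case $\Gamma'=J\Gamma^\perp$ and $\VV$ is $J$-invariant.

In (M), a closed densely defined operator with densely defined adjoint is regular exactly when its graph is complemented \cite[Chapter 9]{La}. The adjoint of a realization extends $A'^*$, so the operators $\A_L$ are precisely the regular realizations.

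\section{$K^0$ and $K^1$ indices}

\sub{$K^0$ index.}
Let $\ell^2$ denote the constant family in (F) and the module $\ell^2(B)$ in (M). Then $E\oplus\ell^2\cong\ell^2$ for every space $E$. In (M) this is Kasparov's stabilization theorem \cite[Chapter 6]{La}. In (F) it follows from Kuiper's theorem \cite{Ku}, since $E$ is pulled back from the Grassmannian, which is metrizable.

A Fredholm morphism $a$ therefore gives a Fredholm endomorphism $a\oplus1$ of $\ell^2$. This has the usual index in $K_0(B)$, or in the group $K^0(X)$ of homotopy classes of maps from $X$ to the bounded Fredholm operators. For a Fredholm pair we put
\[ \ind(L,M)=\ind\bigl(P_{M^\perp}\colon L\to M^\perp\bigr). \]
In (F) this is the index of \cite[Section 4]{P}. Indeed, both indices are invariant under stabilization, unitary isomorphism, and homotopy. They agree when $M=H\oplus0$ and $L$ is the graph of a bounded operator. The inclusion of such graphs into the space of all $L$ forming a Fredholm pair with $H\oplus0$ is a homotopy equivalence \cite[Theorem A]{P2}.

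\sub{$K^1$ index.}
For Lagrangian $L$ and $M$, let $\kappa=-u_M^*u_L$. The pair is Fredholm, resp.\ transversal, if and only if $1+\kappa$ is Fredholm, resp.\ invertible. In (F), the unitaries of $\ell^2$ whose essential spectrum omits $-1$ form a classifying space for $K^1$, and $\ind(L,M)$ is the homotopy class of $\kappa\oplus1$ \cite[Section 12]{P}. In (M), choose an arc around $-1$ disjoint from $\sigma_{\ess}(\kappa)$ and a degree one map $g\colon S^1\to S^1$ equal to $1$ off this arc. Then $g(\kappa\oplus 1)\equiv1$, and $\ind(L,M)$ is the class of this unitary in $K_1(B)$.

\sub{Operators.}
The index of a regular Fredholm operator $G$ with graph $\Gamma_G$ is $\ind(\Gamma_G,H\oplus0)$. In the ordinary case this is the index of $G\colon\dom G\to H$. In the self-adjoint case $\kappa$ is the Cayley transform of $G$, so we again get the usual index \cite{P,W}.

\sub{Properties.}
The following are immediate from the definitions. The index is additive under direct sums and vanishes on transversal pairs. It is invariant under homotopies of Fredholm pairs, Lagrangian in the self-adjoint case. Here a homotopy is a family over $X\times[0,1]$ in (F), and a norm continuous path of pairs of projections in (M).

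\section{Index formula for Fredholm pairs}

Let $\Gamma\subset\Gamma'$ be subspaces of a space $\Lambda$, and let $\gamma$ be the projection of $\Gamma'$ onto $\VV=\Gamma'\ominus\Gamma$. Call a morphism $\pi\colon\Lambda\to Y$ \emph{transversal} to $(\Gamma,\Gamma')$ if $\pi|_\Gamma$ is left invertible and $\pi|_{\Gamma'}$ is right invertible. Fix such a $\pi$ and put
\[ M=\ker\pi,\qquad C_\pi=\gamma(M\cap\Gamma'). \]
In the self-adjoint case we assume that $\Lambda$ is symplectic, that $\Gamma'=J\Gamma^\perp$, and that $M$ and the subspaces $L,N\subset\VV$ below are Lagrangian.

The first proposition is an algebraic form of the Fredholm criterion in \cite[Section 6]{P}.

\begin{prop}\label{prop:red}
Put $a=\pi|_\Gamma$. Then $C_\pi$ is a subspace of $\VV$, Lagrangian in the self-adjoint case, and
\begin{equation}\label{eq:PC}
 P_{C_\pi}=1-c^*(cc^*+Q)^{-1}c,\quad\text{where }\ Q=a(a^*a)^{-1}a^*,\quad c=(1-Q)\pi|_{\VV}.
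\end{equation}
The pair $(\Gamma\oplus L,M)$ is Fredholm, resp.\ transversal, if and only if $(L,C_\pi)$ is.
\end{prop}

\begin{proof}
The morphism $(1-Q)\pi\colon\Gamma'\to\ker Q$ is right invertible and vanishes on $\Gamma$. Hence $c\colon\VV\to\ker Q$ is right invertible. Its kernel is $\{\xi\in\VV\mid\pi\xi\in\pi\Gamma\}=C_\pi$, and \eqref{eq:proj} gives \eqref{eq:PC}. The restriction
\[ \pi\colon\Gamma\oplus L\to\ran Q\oplus\ker Q \]
is triangular with diagonal entries $a$ and $c|_L$. The first entry is invertible, so the last assertion follows from Lemma \ref{lem:pair}.

We have $M^\perp=\ran\pi^*$, and $\pi^*y\perp\Gamma$ if and only if $Qy=0$. Thus
\[ \VV\ominus C_\pi=\ran c^*=P_\VV(M^\perp\cap\Gamma^\perp). \]
In the self-adjoint case this equals $P_\VV J(M\cap\Gamma')=JC_\pi$.
\end{proof}

\begin{prop}\label{prop:rot}
Let $(L,C_\pi)$ be a Fredholm pair in $\VV$, and let $N\subset\VV$ be a subspace with $P_N\equiv P_{C_\pi}$. Put $N^\perp=\VV\ominus N$. Then
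\begin{equation}\label{eq:rot}
 \ind(\Gamma\oplus L,M)=\ind(L,N)+\ind(\Gamma\oplus N^\perp,M).
\end{equation}
In particular, $\ind(\Gamma\oplus L,M)=\ind(L,C_\pi)$.
\end{prop}

\begin{proof}
The morphism $\pi\oplus P_{N^\perp}\colon\Lambda\oplus\VV\to Y\oplus N^\perp$ is transversal to $(\Gamma\oplus0,\Gamma'\oplus\VV)$. Its kernel is $M\oplus N$, and the associated subspace of $\VV\oplus\VV$ is $C_\pi\oplus N$. Put
\[ L_t=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}(L\oplus N^\perp)\subset\VV\oplus\VV. \]
The rotations preserve $N\oplus N$, and $(L_0,N\oplus N)$ is Fredholm. So all pairs $(L_t,N\oplus N)$ are Fredholm, and hence so are the pairs $(L_t,C_\pi\oplus N)$. By Proposition \ref{prop:red}, $(\Gamma\oplus L_t,M\oplus N)$ is a homotopy of Fredholm pairs. In the self-adjoint case they are Lagrangian, since the rotations commute with $J\oplus J$. A quarter turn takes $L\oplus N^\perp$ to $N^\perp\oplus L$. Therefore
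\[ \ind(\Gamma\oplus L,M)+\ind(N^\perp,N)=\ind(\Gamma\oplus N^\perp,M)+\ind(L,N). \]
The pair $(N^\perp,N)$ is transversal, which proves \eqref{eq:rot}. If $N=C_\pi$, then $(\Gamma\oplus N^\perp,M)$ is transversal as well, by Proposition \ref{prop:red}.
\end{proof}

\section{Index formula for Fredholm realizations}\label{sec:A}

From now on $\Gamma\subset\Gamma'$ are the graphs of a Fredholm extension pair $\A$. Let $\iota,a\colon\Gamma\to H$ be the first and second coordinate maps, and let $a'\colon\Gamma'\to H$ be the second coordinate map.

\sub{The canonical bordering.}
Consider the positive contractions
\[ \rho=\iota\iota^*=(1+A^*A)^{-1},\qquad \rho'=1-a'a'^*=(1+A'A'^*)^{-1}. \]
Let $r$ and $r'$ be their norms modulo compact morphisms; in (F) these are continuous functions of $x$. The morphisms $1-\iota^*\iota=a^*a$ and $1-\rho'=a'a'^*$ are Fredholm, so $r<1$ and $r'<1$. With $\lambda_+=\max(\lambda,0)$, put
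\begin{equation}\label{eq:canon}
 E=E'=H,\qquad S=(\rho-r)_+,\qquad T=(\rho'-r')_+.
\end{equation}

\begin{prop}\label{prop:bord}
Formula \eqref{eq:canon} defines a bordering. If $X$ is compact, resp.\ $B$ is unital, there is also a bordering with $E=E'=\C^k$, resp.\ $B^k$.
\end{prop}

\begin{proof}
The functions defining $S$ and $T$ vanish on the essential spectra, so $S$ and $T$ are compact. We have
\begin{align*}
 a^*a+\iota^*S^2\iota&=h(\iota^*\iota), & h(\lambda)&=1-\lambda+\lambda(\lambda-r)_+^2,\\
 a'a'^*+T^2&=\tilde h(\rho'), & \tilde h(\lambda)&=1-\lambda+(\lambda-r')_+^2.
\end{align*}
Both functions are strictly positive on $[0,1]$, so both morphisms are invertible, as required. In the self-adjoint case $\rho'=\rho$, whence $T=S=S^*$.

For the second assertion, choose an isometric morphism $i\colon H\to\ell^2$, and let $i_k$ consist of its first $k$ coordinates. Since $S$ and $T$ are compact, $i_k^*i_kS\to S$ and $Ti_k^*i_k\to T$ in norm. In (F) the convergence is uniform on the compact space $X$. Hence $(i_kS,\,Ti_k^*)$ is a bordering for large $k$.
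\end{proof}

\sub{Proof of Theorem \ref{A}.}
Existence is Proposition \ref{prop:bord}. Now let $(S,T)$ be any bordering. In $\Lambda=H\oplus H\oplus E\oplus E'$ consider the subspaces
\begin{equation}\label{eq:big}
 \Gamma\oplus0\oplus0\ \subset\ \Gamma'\oplus E\oplus E'
\end{equation}
and the right invertible morphisms
\[ \pi_t\colon\Lambda\to H\oplus E,\qquad \pi_t(u,f,v,w)=(f+tTw,\ v-tSu),\qquad 0\le t\le1. \]
Their kernels are $M_t=\{(u,-tTw,tSu,w)\mid u\in H,\ w\in E'\}$. By \eqref{eq:proj} these form a homotopy of subspaces with $P_{M_t}\equiv P_{M_0}$. In the self-adjoint case $M_t$ is the graph of a morphism $\mu\colon M_0\to M_0^\perp$ such that
\[ J\mu(u,0,0,w)=-t\,(S^*w,0,0,Su). \]
This is self-adjoint, so $M_t$ is Lagrangian.

Let $\widehat L=L\oplus E\oplus0$. The pair $(\Gamma\oplus\widehat L,M_0)$ is the direct sum of $(\Gamma\oplus L,H\oplus0)$ and the transversal pair $(E\oplus0,0\oplus E')$. Consequently $\A_L$ is Fredholm if and only if $(\Gamma\oplus\widehat L,M_1)$ is, and then
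\begin{equation}\label{eq:M1}
 \ind\A_L=\ind(\Gamma\oplus\widehat L,M_0)=\ind(\Gamma\oplus\widehat L,M_1).
\end{equation}
On the two subspaces \eqref{eq:big}, the morphism $\pi_1$ is given by
\[ u\mapsto(Au,-Su)\qquad\text{and}\qquad(u,v,w)\mapsto(A'u+Tw,\ v-Su). \]
By the definition of a bordering, the first map is left invertible and the second is right invertible. So $\pi_1$ is transversal to \eqref{eq:big}. The description of $M_1$ shows that $C_{\pi_1}=\Ch$. Propositions \ref{prop:red} and \ref{prop:rot} now give all the remaining assertions. \qed

\sub{The case of constant dimensions.}
In (F), suppose that $\dim\ker A_x$ and $\dim\coker A'_x$ are locally constant. Then $E=\ker A$ and $E'=(\ran A')^\perp$ are continuous families. Let $S$ be the orthogonal projection onto $E$ and $T$ be the inclusion of $E'$. The equation $A'u+Tw=0$ forces $w=0$ and $u\in\ker A'$. Since $\gamma$ vanishes on $E\subset\ker A'$, we get
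\begin{equation}\label{eq:const}
 \Ch=C\oplus E\oplus0.
\end{equation}
Theorem \ref{A} becomes $\ind\A_L=\ind(L,C)+\ind(E\oplus0,E\oplus0)$. In the ordinary case the last term is the index of the zero morphism $E\to E'$, that is, $[E]-[E']$. In the self-adjoint case it is represented by the scalar $-1$ on a bundle of finite rank, and so it vanishes. This recovers \eqref{eq:known}.

\section{Approximate Cauchy data spaces}\label{sec:B}

Let $\mathcal Q$ be the $*$-algebra of endomorphisms of $\VV$ modulo the compact ones.

\begin{prop}\label{prop:p}
There is a projection $p\in\mathcal Q$ such that, for every bordering, $P_{\Ch}$ equals $p\oplus0\oplus1$ modulo compact morphisms. In \textup{(F)}, the value of $p$ at $x$ is the class of $P_{C_x}$.
\end{prop}

\begin{proof}
Apply \eqref{eq:PC} to $\pi_1$ and \eqref{eq:big}. We have $\pi_1\equiv\pi_0$, and $\pi_0$ is the direct sum of the coordinate maps $H\oplus H\to H$ and $E\oplus E'\to E$. The subspaces \eqref{eq:big} split in the same way. So every term of \eqref{eq:PC} is block diagonal modulo compact morphisms. The first block depends only on $\A$ and defines $p$. In the second block $Q=0$ and $c(v,w)=v$, which gives the projection onto $0\oplus E'$.

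For the last assertion, restrict to the point $x$ and use the bordering that led to \eqref{eq:const}.
\end{proof}

Thus a subspace $N$, Lagrangian in the self-adjoint case, is an approximate Cauchy data space if and only if $P_N$ lifts $p$.

\begin{prop}\label{prop:lift}
For every Fredholm boundary condition $L$ there is an approximate Cauchy data space transversal to $L$.
\end{prop}

\begin{proof}
Let $l\in\mathcal Q$ be the class of $P_L$. By Theorem \ref{A} and Proposition \ref{prop:p}, $d=p-l$ is invertible. Since $dp=(1-l)p=(1-l)d$, we may put $e=pd^{-1}=d^{-1}(1-l)$. Then
\[ pe=e,\qquad ep=p,\qquad el=0,\qquad (1-l)e=1-l. \]
In particular, $e=(1-l)+le(1-l)$. Lift $le(1-l)$ to a morphism $\mu\colon L^\perp\to L$, and let $N$ be its graph. This is a subspace transversal to $L$. It is the range of the idempotent $P_{L^\perp}+\mu P_{L^\perp}$, which lifts $e$. Hence the class $n$ of $P_N$ satisfies $ne=e$ and $en=n$. It follows that $pn=pen=n$ and $np=nep=p$. Taking adjoints gives $n=p$.

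In the self-adjoint case $pJp=0$, because $\Ch$ is Lagrangian. Thus $e^*Je=0$. As $L$ and $L^\perp$ are Lagrangian, this says that $J\mu\equiv(J\mu)^*$. Replacing $J\mu$ by its self-adjoint part gives another lift, for which $N$ is Lagrangian.
\end{proof}

\sub{Proof of Theorem \ref{B}.}
Let $N$ be an approximate Cauchy data space and $\widehat N=N\oplus0\oplus E'$, so that $P_{\widehat N}\equiv P_{\Ch}$. By Theorem \ref{A}, $L$ is Fredholm if and only if $(\widehat L,\widehat N)$ is a Fredholm pair, that is, if and only if $(L,N)$ is. In particular, $N^\perp$ is a Fredholm boundary condition.

Apply \eqref{eq:rot} to $\pi_1$, $\widehat L$, and $\widehat N$. We have $\ind(\widehat L,\widehat N)=\ind(L,N)$ and $\widehat N^\perp=N^\perp\oplus E\oplus0$. Using \eqref{eq:M1} for both $L$ and $N^\perp$, we obtain \eqref{eq:B}.

Conversely, let $L$ be a Fredholm boundary condition. Proposition \ref{prop:lift} provides an approximate Cauchy data space $N$ with $\ind(L,N)=0$. By \eqref{eq:B}, its correction term is $\ind\A_L$. \qed

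\section{Removing the correction term}

\sub{Regularizers.}
A \emph{regularizer} is a compact endomorphism $R$ of $H$ such that $A+R$ is left invertible and $A'+R$ is right invertible, as morphisms from their domains to $H$. In the self-adjoint case all perturbations in this section are required to be self-adjoint.

\begin{lem}\label{lem:reg}
If $R$ is a regularizer, then $N=\gamma(\ker(A'+R))$ is an approximate Cauchy data space, and $\ind\A_L=\ind(L,N)$ for every Fredholm boundary condition $L$.
\end{lem}

\begin{proof}
Put $\pi_t(u,f)=f+tRu$. Then $\pi_1$ is transversal to $(\Gamma,\Gamma')$ and $N=C_{\pi_1}$. The subspaces $\ker\pi_t$ are Lagrangian in the self-adjoint case, and their projections differ by compact morphisms. Since $\pi_1\equiv\pi_0$, formula \eqref{eq:PC} shows that $P_N$ lifts the element $p$ constructed in Proposition \ref{prop:p}. By homotopy invariance and Proposition \ref{prop:rot},
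\[ \ind\A_L=\ind(\Gamma\oplus L,\ker\pi_0)=\ind(\Gamma\oplus L,\ker\pi_1)=\ind(L,N).\qedhere \]
\end{proof}

We first show how to make $A$ alone left invertible.

\sub{Modules of infinite deficiency.}

\begin{prop}\label{prop:mod}
In \textup{(M)}, let $A$ be a left Fredholm regular operator. Suppose that $v^*A$ is compact on $\dom A$ for some adjointable isometry $v\colon\ell^2(B)\to H$. Then $A+R$ is left invertible for some compact self-adjoint $R$ of arbitrarily small norm.
\end{prop}

\begin{proof}
Take $S$ from \eqref{eq:canon}. Then $\|S\|\le1$, and $\|a\xi\|+\|S\iota\xi\|\ge\theta\|\xi\|$ on $\Gamma$ for some $\theta\in(0,1]$. Fix $0<\eps<\theta/4$. Let $V\colon H\to H$ be the composition of an isometric morphism $H\to\ell^2(B)$, the $k$-th power of the unilateral shift, and $v$. The morphisms $v^*a$ and $v^*S$ are compact, so $\|V^*a\|\le\eps^2$ and $\|V^*S\|\le\eps^2$ for large $k$.

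Put $R=\eps(VS+SV^*)$ and $b=a+R\iota$. Since $\|R\|\le2\eps$ and $V^*b=V^*a+\eps S\iota+\eps V^*SV^*\iota$, we have
\[ \|a\xi\|\le\|b\xi\|+2\eps\|\xi\|,\qquad \eps\|S\iota\xi\|\le\|b\xi\|+2\eps^2\|\xi\|. \]
Hence $(\theta-4\eps)\|\xi\|\le(1+\eps^{-1})\|b\xi\|$. An adjointable operator that is bounded below has complemented range \cite[Theorem 3.2]{La}, and so it is left invertible.
\end{proof}

\sub{A local model for families.}
Let $\EE$ be the space of closed densely defined operators on the Hilbert space $H$ with closed range and finite-dimensional kernel, with the graph topology. Let $\FF$ be the normed space of finite rank operators. In the self-adjoint case we keep only the symmetric elements of $\EE$ and the self-adjoint elements of $\FF$. Addition $\EE\times\FF\to\EE$ is continuous and preserves the index, and the injective operators form an open subset of $\EE$ \cite[Chapter IV]{Ka}.

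Fix $G_0\in\EE$ with $q=-\ind G_0\ge0$. Put $K=\ker G_0$ and $W=(\ran G_0)^\perp$, so that $\dim W=\dim K+q$. In the ordinary case, let $Z$ be the space of all linear maps $K\to W$. In the self-adjoint case $W=K\oplus W_1$, and we let $Z$ consist of the maps $(\alpha,\beta)\colon K\to K\oplus W_1$ with $\alpha=\alpha^*$.

\begin{lem}\label{lem:loc}
There are an open neighborhood $U\subset\EE$ of $G_0$, a continuous map $\Phi\colon U\to Z$, and bounded real-linear maps $\sigma_G\colon Z\to\FF$, norm continuous in $G\in U$, with the following properties. An operator $G\in U$ is injective if and only if $\Phi(G)$ is, and
\[ G+\sigma_G(z)\in U,\qquad\Phi(G+\sigma_G(z))=\Phi(G)+z\qquad\text{for all }z\in Z. \]
\end{lem}

\begin{proof}
Let $U$ be the set of all $G\in\EE$ for which
\[ \Gamma_G\to K\oplus W^\perp,\qquad(u,Gu)\mapsto(P_Ku,\,P_{W^\perp}Gu) \]
is invertible. It is open and contains $G_0$. Restricting the inverse to $K$, we obtain maps $s_G\colon K\to H$ and $t_G=Gs_G\colon K\to W$, continuous in $G$. They satisfy $P_Ks_G=1$ and $\ker G=s_G(\ker t_G)$. If $R\in\FF$ has range in $W$, then $G+R\in U$, $s_{G+R}=s_G$, and $t_{G+R}=t_G+Rs_G$. In the ordinary case it remains to put $\Phi(G)=t_G$ and $\sigma_G(z)=zP_K$.

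In the self-adjoint case put $\nu=P_{W_1}s_G$ and $\Phi(G)=(s_G^*t_G,\,P_{W_1}t_G)$. The first component is self-adjoint because $G$ is symmetric. It equals $P_Kt_G+\nu^*P_{W_1}t_G$, so $\ker\Phi(G)=\ker t_G$. Define
\[ \sigma_G(\alpha,\beta)=\begin{pmatrix}\alpha-\beta^*\nu-\nu^*\beta&\beta^*\\ \beta&0\end{pmatrix}\quad\text{on }K\oplus W_1, \]
extended by zero on $W^\perp$. For $R=\sigma_G(\alpha,\beta)$ we get $s_G^*Rs_G=\alpha$ and $P_{W_1}Rs_G=\beta$, as required.
\end{proof}

\sub{General position.}
Put $\tau(q)=2q+2$ in the ordinary case and $\tau(q)=2q+1$ in the self-adjoint case.

\begin{lem}\label{lem:approx}
Let $Y$ be paracompact, and suppose that $q=\infty$ or $\dim Y<\tau(q)$. For all continuous maps $g\colon Y\to Z$ and $\delta\colon Y\to(0,\infty)$, there is a continuous $g'\colon Y\to Z$ with injective values such that $\|g'-g\|\le\delta$.
\end{lem}

\begin{proof}
We may assume that $k=\dim K>0$.

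Let $q=\infty$. Choose isometries $v_0,v_1,\ldots\in Z$ with mutually orthogonal ranges. Join them by the path of isometries $v_{i+s}=\sqrt{1-s}\,v_i+\sqrt s\,v_{i+1}$, $0\le s\le 1$. For each $z\in Z$ we have $\|v_t^*z\|\to0$ as $t\to\infty$. So every point of $Y$ has a neighborhood on which $\|v_t^*g\|<\delta$ for all $t$ from some threshold on. Averaging the thresholds by a partition of unity gives a continuous function $t(y)$ with $\|v_{t(y)}^*g(y)\|<\delta(y)$. Put $g'(y)=g(y)+\delta(y)v_{t(y)}$. Then $v_{t(y)}^*g'(y)$ is invertible, so $g'(y)$ is injective.

Let $q<\infty$ and $\tau=\tau(q)$. The elements of $Z$ vanishing on a given complex line in $K$ form a linear subspace. Its real codimension is $2(k+q)$ in the ordinary case and $(2k-1)+2q$ in the self-adjoint case. The lines form a manifold of dimension $2k-2$. Hence the set $Z_0$ of non-injective elements is a smooth image of a manifold of dimension $\dim Z-\tau$. The sum of $Z_0$ and a linear subspace of dimension less than $\tau$ therefore has measure zero. By Fubini's theorem, almost every tuple of at most $\tau$ points of $Z$ has affine hull disjoint from $Z_0$.

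Let $D_1,D_2,\ldots$ be open balls forming a base of $Z$. The open sets
\[ Y_i=\{y\mid g(y)\in D_i,\ \operatorname{diam}D_i<\delta(y)\} \]
cover $Y$. Since $Y$ is paracompact and $\dim Y<\tau$, there is a locally finite partition of unity $(\varphi_i)$ subordinate to $(Y_i)$ with at most $\tau$ nonzero terms at each point, by Dowker's theorem \cite[Section 7.2]{E}. Choose points $z_i\in D_i$ independently and uniformly at random. Almost surely, the affine hull of any $\tau$ of them misses $Z_0$. For such a choice, $g'=\sum\varphi_iz_i$ has the required properties.
\end{proof}

We will use the following consequence of partitions of unity: if $X$ is paracompact, every neighborhood of $X\times0$ in $X\times\FF$ contains a set $\{(x,R)\mid\|R\|\le\delta(x)\}$ with $\delta$ positive and continuous.

\begin{prop}\label{prop:gen}
Let $X$ be paracompact and $A\colon X\to\EE$ be continuous. Suppose that, for each $x$, the number $q_x=-\ind A_x$ is infinite or satisfies $\dim X<\tau(q_x)$. Then for every continuous $\eps\colon X\to(0,\infty)$ there is a continuous $R\colon X\to\FF$ such that $\|R_x\|<\eps(x)$ and $A_x+R_x$ is injective for all $x$.
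\end{prop}

\begin{proof}
The hypothesis implies $q_x\geq0$. Choose a locally finite open cover $(X_\alpha)$ such that $A(\overline{X_\alpha})$ lies in a neighborhood $U_\alpha$ given by Lemma \ref{lem:loc} for some member of the family. Choose closed sets $Y_\alpha\subset X_\alpha$ covering $X$, and continuous functions $\chi_\alpha\colon X\to[0,1]$ equal to $1$ on $Y_\alpha$ and to $0$ off $X_\alpha$. By local finiteness,
\[ \OO=\{(x,R)\mid\|R\|<\eps(x),\ \text{and }A_x+R\in U_\alpha\text{ whenever }x\in\overline{X_\alpha}\} \]
is an open neighborhood of $X\times0$ in $X\times\FF$.

Well-order the indices. We construct continuous maps $R_\alpha\colon X\to\FF$, vanishing off $X_\alpha$, such that $\sum_{\beta\le\alpha}R_\beta$ has its graph in $\OO$ and makes $A$ injective over $\bigcup_{\beta\le\alpha}Y_\beta$.

Suppose that this has been done for all indices less than $\alpha$. Put $R'=\sum_{\beta<\alpha}R_\beta$ and $G=A+R'$. The sum is locally finite, so $R'$ is continuous. Its graph lies in $\OO$, and $G$ is injective over the closed set $Y'=\bigcup_{\beta<\alpha}Y_\beta$. To see this at a point $x$, use the induction hypothesis for the largest $\beta<\alpha$ with $x\in X_\beta$, if there is one. Hence there is a continuous $\delta>0$ such that $\|R\|\le\delta(x)$ implies both that $(x,R'_x+R)\in\OO$ and, if $x\in Y'$, that $G_x+R$ is injective.

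Take $\Phi$ and $\sigma$ belonging to $U_\alpha$. Apply Lemma \ref{lem:approx} on $\overline{X_\alpha}$ to $g(x)=\Phi(G_x)$, with tolerance $\delta(x)/(1+\|\sigma_{G_x}\|)$, and put
\[ R_\alpha(x)=\chi_\alpha(x)\,\sigma_{G_x}\bigl(g'(x)-g(x)\bigr). \]
Then $\|R_\alpha\|\le\delta$, and $\Phi(G_x+R_\alpha(x))=g'(x)$ is injective for $x\in Y_\alpha$. This completes the induction step. The locally finite sum $R=\sum_\alpha R_\alpha$ has the required properties.
\end{proof}

\sub{Proof of Theorem \ref{Cthm}.}
By Lemma \ref{lem:reg} and Theorem \ref{B}, the first assertion follows once we find a regularizer. In (F) we may assume that $X$ is paracompact. Indeed, under condition (i) the family is pulled back from the metrizable space of all pairs of infinite deficiency, and regularizers can be pulled back.

Proposition \ref{prop:mod} or \ref{prop:gen} gives an arbitrarily small $R_1$ with $A+R_1$ left invertible. In the self-adjoint case its adjoint $A'+R_1$ is right invertible, so $R_1$ is a regularizer. In the ordinary case, the operator $(A'+R_1)^*$ satisfies the hypothesis of the same proposition; in (F) its index is $-\ind A'_x$. Hence $(A'+R_1+R_2)^*$ is left invertible for some compact $R_2$, which we take so small that $A+R_1+R_2$ remains left invertible. Then $R_1+R_2$ is a regularizer.

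For the second assertion, let $O$ be an open neighborhood of the closed set $\Sigma$. Choose an open $O'$ with $\Sigma\subset O'\subset\overline{O'}\subset O$. Choose a continuous $\eps>0$ such that, for $x\notin O'$, perturbations of norm less than $\eps(x)$ keep $A_x$ injective and $A'_x$ surjective. The construction above gives a regularizer $R$ with $\|R\|<\eps$. Let $\chi\colon X\to[0,1]$ be continuous, equal to $1$ on $\overline{O'}$ and to $0$ off $O$. Then $\chi R$ is a regularizer, and the corresponding $N$ equals $C$ off $O$.

Finally, consider a family of infinite deficiency with a regularizer $R$. The fibers of $N$ and $N^\perp$ are isomorphic to $\ker(A'_x+R_x)$ and $\coker(A_x+R_x)$, so they are infinite-dimensional. By Kuiper's theorem there is a unitary trivialization $\VV\cong H\oplus H$ taking $N$ to $H\oplus0$. In the self-adjoint case it can be chosen symplectic, because $N^\perp=JN$. By Theorem \ref{B}, Fredholm boundary conditions become arbitrary continuous maps from $X$ to the space of subspaces, resp.\ Lagrangian subspaces, that form a Fredholm pair with $H\oplus0$. This is a classifying space for $K^j$, and $\ind(L,N)$ is the homotopy class of the map \cite[Sections 4 and 12]{P}. \qed

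\section{Examples}

Let $D_k\subset D'_k$ be the minimal and maximal operators of $-i\,d/dt$ in $L^2([0,1];\C^k)$. The operator $D_k$ is symmetric and injective, its index is $-k$, and $D'_k=D_k^*$. The map $u\mapsto(u(0),u(1))$ identifies the space of boundary values with $\C^k\oplus\C^k$. The self-adjoint boundary conditions are $u(1)=gu(0)$ with $g\in U(k)$, and this parametrization is a homeomorphism.

\sub{Proof of Theorem \ref{D}(1).}
Choose a norm continuous family $G$ of bounded Fredholm operators whose index generates $\widetilde K^0(S^{2m+2})\cong\Z$. In the self-adjoint case choose a self-adjoint family whose index generates $K^1(S^{2m+1})\cong\Z$. Such families exist by \cite{At,AS}. Put
\[ \A=(G\oplus D_m,\ G\oplus D'_m). \]
The deficiency is $m$. The spaces $\VV$ and $C$ are those of $(D_m,D'_m)$, so they are constant, of dimensions $2m$ and $m$. For $L=C^\perp$, the realization is the direct sum of $G$ and an invertible operator. Thus $\ind\A_L=\ind G\ne0$.

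In the ordinary case $\ind(L,N)=[L]-[N^\perp]$. If this were equal to $\ind G$, the bundle $N^\perp$ would have rank $m$, and so $c_{m+1}(N^\perp)=0$. But $c_{m+1}$ is injective on $\widetilde K^0(S^{2m+2})$, which gives $\ind G=0$, a contradiction.

In the self-adjoint case $\ind(L,N)$ is represented by a map $S^{2m+1}\to U(m)$. The group $\pi_{2m+1}U(m)$ is finite, so its image in $K^1(S^{2m+1})$ is zero. \qed

\sub{Proof of Theorem \ref{D}(2).}
Fix a point $x_0$ of the unit sphere $S^{2m+1}\subset\C^{m+1}$. For $x\in S^{2m+1}$, let $A_x$ be the restriction of $D'_{m+1}$ defined by the condition
\[ (u(0),u(1))\in\C\cdot(x_0,x). \]
This is a graph continuous family of symmetric Fredholm operators of index $-m$. The self-adjoint extensions of $A_x$ correspond to the matrices $g\in U(m+1)$ with $gx_0=x$. A continuous family of them would be a section of the fibration $U(m)\to U(m+1)\to S^{2m+1}$. The homomorphism $\pi_{2m}U(m)\to\pi_{2m}U(m+1)$ would then be injective. By Bott's theorems \cite{Bo} these groups are $\Z/m!$ and $0$, so this is impossible for $m\ge2$. \qed

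\medskip
In the last example $A_x$ is injective for every $x\neq x_0$. Thus a failure of unique continuation at a single value of the parameter can rule out every continuous Lagrangian substitute for $C$ inside $\VV$. The bordered space $\Ch$ of Theorem \ref{A} is nevertheless continuous on the whole sphere.

\end{document}
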